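\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\title{A Short Proof that the Longest Paths \\ of a Series-Parallel Graph Share a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gallai's question of whether some vertex lies on every longest path of a connected graph has a
negative answer in general. Ehrenm\"uller, Fernandes, and Heise showed that the answer is positive
for series-parallel graphs, that is, for graphs without a $K_4$ minor. We give a short,
self-contained proof of this theorem. It rests on the observation that, if a connected set of
vertices has at most two neighbors, then any two longest paths that meet the set also meet each
other inside it. This allows us to shrink a connected set meeting all longest paths until a single
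vertex remains.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a connected graph, no two longest paths are disjoint~\cite{Ore}. Gallai~\cite{Gallai} asked in
1966 whether one vertex can always be found on all of them. The first counterexample is due to
Walther~\cite{Walther}, and one with only 12 vertices was later given by Walther and
Voss~\cite{WV} and by Zamfirescu~\cite{Zamfirescu}.

Attention then turned to special classes of graphs. Klav\v{z}ar and Petkov\v{s}ek~\cite{KP}
obtained a positive answer for split graphs and for cacti, and de~Rezende, Fernandes, Martin, and
Wakabayashi~\cite{RFMW} did so for outerplanar graphs and for 2-trees. The last three classes are
covered by the following theorem of Ehrenm\"uller, Fernandes, and Heise.

\begin{thm}[\cite{EFH,CEFHSYY}]\label{thm:main}
In every connected series-parallel graph, some vertex lies on all longest paths.
\end{thm}

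Their preprint~\cite{EFH} announces a joint paper with two proofs of the theorem, which appeared
with Chen, Shan, Yang, and Yates as coauthors~\cite{CEFHSYY}. Subsequent work, such as that of
Cerioli et al.~\cite{CFGGL}, uses the theorem as a black box, and we know of no later proof.

The proof in~\cite{EFH} embeds the graph in a 2-tree and finds a triangle of this 2-tree that
meets all longest paths. It passes from the triangle to an edge, together with a component attached
to that edge in which prescribed pairs of longest paths intersect. The component is then shrunk
repeatedly. Both of the last two stages sort the longest paths by the way they visit a triangle and
compare the resulting classes with each other, which takes a long case analysis.

In this paper we give a simpler proof. We keep two ideas from~\cite{EFH}: the descent through ever
smaller components, and the exchange of subpaths along a connecting path. (A descent of a related
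kind is used for chordal graphs by Long, Milans, and Wigal~\cite{LMW}.) What changes is the
invariant. We only maintain a connected set that has at most two neighbors and meets every longest
path. The pairwise intersections then come for free, by a pigeonhole argument. Moreover, the whole
vertex set satisfies the invariant, so no work is needed to start the descent. The triangles and the
classification of paths disappear, and the only result we quote is the standard description of
series-parallel graphs as subgraphs of 2-trees.

Section~\ref{sec:prelim} contains the definitions and three short lemmas, and
Section~\ref{sec:main} contains the descent step and the proof of Theorem~\ref{thm:main}. We
comment on algorithms in Section~\ref{sec:algo} and on possible extensions in
Section~\ref{sec:open}.

\section{Preliminaries and definitions}\label{sec:prelim}

Graphs are finite and simple. A \emph{2-tree} is a graph whose vertices can be listed as
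$x_1,\dots,x_n$, with $n\ge2$, so that $x_1x_2$ is an edge and every $x_j$ with $j\ge3$ has exactly
two earlier neighbors, these two being adjacent. A graph is \emph{series-parallel} if it has no
$K_4$ minor or, equivalently, if it is a subgraph of a 2-tree (see~\cite[Sec.~11.1]{BLS}).

Let $G$ be a graph. A nonempty set $C\subseteq V(G)$ is \emph{connected} if $G[C]$ is connected,
and we identify the components of an induced subgraph with their vertex sets. The \emph{neighbors}
of $C$ are the vertices outside $C$ that are adjacent to a vertex of $C$. They form the set $N(C)$.

We write $|P|$ for the number of edges of a path $P$, and $L$ for the length of a longest path
of~$G$. A vertex $v$ of $P$ splits $P$ into two \emph{tails starting at $v$}, which have only $v$ in
common and may have length zero. Following~\cite{EFH}, we call a set of vertices a \emph{Gallai set}
if it meets every longest path, and we call $v$ a \emph{Gallai vertex} if $\{v\}$ is a Gallai set.

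A \emph{segment of $P$ in $C$} is a maximal subpath of $P$ with all its vertices in $C$. If we
leave a segment along $P$ in one of the two directions, then either we step onto a vertex of $N(C)$
or $P$ ends. We call that vertex, or the symbol $\infty$ in the second case, an \emph{exit} of the
segment. (This is the familiar device of closing paths into cycles through one extra vertex.) Thus
\emph{a segment other than $P$ itself has two distinct exits, both in $N(C)\cup\{\infty\}$}.

Our first two lemmas hold in all connected graphs. The first one puts the exchange arguments
of~\cite[Sec.~2]{EFH} into a single statement.

\begin{lem}\label{lem:exchange}
Let $P$ and $Q$ be longest paths, and let $C$ be a connected set that meets both but contains none
of their common vertices. Then some segment of $P$ in $C$ and some segment of $Q$ in $C$ have no
common exit.
\end{lem}

\begin{proof}
Let $S$ be a shortest path in $G[C]$ from a vertex of $P$ to a vertex of $Q$, say from $x\in P$ to
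$y\in Q$. Then $|S|>0$, and $S$ meets $P$ only in $x$ and $Q$ only in $y$. Suppose that the segments
containing $x$ and $y$ have a common exit $z$. Let $P'$ be the subpath of $P$ from $x$ to $z$, or,
if $z=\infty$, from $x$ to an endpoint of $P$ in the segment. Define $Q'$ in the same way from $y$.
Apart from $z$, both subpaths lie in $C$, so apart from $z$ the path $P'$ avoids $Q$ and the path
$Q'$ avoids $P$. Replacing $P'$ by $S\cup Q'$ in $P$, and $Q'$ by $S\cup P'$ in $Q$, therefore gives
two paths. Their lengths add up to $2L+2|S|>2L$, a contradiction.
\end{proof}

\begin{lem}\label{lem:two}
In a connected graph $G$, let $C$ be a connected set with at most two neighbors. Then any two
longest paths that meet $C$ have a common vertex in $C$.
\end{lem}

\begin{proof}
All segments in $V(G)$ have the exit $\infty$, so Lemma~\ref{lem:exchange} applied to $V(G)$ shows
that the two paths intersect. Hence we may assume that neither of them is contained in $C$. Then
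each of their segments in $C$ has two distinct exits in the set $N(C)\cup\{\infty\}$, which has at
most three elements. Any two of these segments thus share an exit, and the statement follows from
Lemma~\ref{lem:exchange}.
\end{proof}

The following standard fact is all that we need to know about series-parallel graphs.

\begin{lem}\label{lem:order}
The vertices of a series-parallel graph $G$ can be listed as $x_1,\dots,x_n$ so that, for every
$i\ge0$, each component of $G-\{x_1,\dots,x_i\}$ has at most two neighbors in $G$.
\end{lem}

\begin{proof}
The property passes from a graph $H$ to any subgraph $G$, with the induced order. Indeed, for
$X\subseteq V(H)$, each component of $G-X$ lies in a component of $H-X$, and its neighbors in $G$
belong to $X$ and so are neighbors of the latter component in $H$.

For a 2-tree we take the order in the definition and use induction on $n$, the case $n=2$ being
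clear. Let $X=\{x_1,\dots,x_i\}$ with $i<n$, and consider the effect of adding $x_n$, with its
adjacent neighbors $a$ and $b$. If $a,b\in X$, then $\{x_n\}$ is a new component with two neighbors.
If, say, $a\notin X$, then $x_n$ joins the component of $a$. This component already has $b$ as a
member or as a neighbor, so it gains no other vertex and no new neighbor. The remaining components
are not affected.
\end{proof}

\section{Intersection of longest paths in series-parallel graphs}\label{sec:main}

We first show that a connected Gallai set can be shrunk, as long as the sets involved have at most
two neighbors. Theorem~\ref{thm:main} then follows by deleting the vertices in the order given by
Lemma~\ref{lem:order}.

\begin{lem}\label{lem:step}
In a connected graph $G$, let $C$ be a connected Gallai set and let $w\in C$. Suppose that $C$ and
all components of $G[C]-w$ have at most two neighbors each. Then $w$ is a Gallai vertex or some
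component of $G[C]-w$ is a Gallai set.
\end{lem}

\begin{proof}
Call the components of $G[C]-w$ \emph{pieces}, and assume that neither $\{w\}$ nor any piece is a
Gallai set. Then
\begin{equation}\label{eq:single}
\text{there is no longest path $P$ such that $V(P)\cap C$ lies in a single piece,}
\end{equation}
since by Lemma~\ref{lem:two} every longest path would meet $P$ in $C$, and hence in that piece.

Take a longest path $R$ that avoids $w$. As $C$ is connected, $w$ is a neighbor of every piece, so a
piece has at most one neighbor outside $C$. Each segment of $R$ in $C$ lies in a piece, so it has
the exit $\infty$, that is, it contains an endpoint of $R$. By~\eqref{eq:single}, $R$ therefore has
exactly two segments $R_1$ and $R_2$ in $C$, and they lie in different pieces $D_1$ and $D_2$. Let
$u$ and $v$ be their respective exits other than $\infty$, where possibly $u=v$. Then
\[
N(D_1)=\{u,w\}\qquad\text{and}\qquad N(D_2)=\{v,w\}.
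\]
By symmetry, we may assume that the tail formed by $v$ and $R_2$ is not longer than the tail formed
by $u$ and $R_1$. Call the former $R''$, and let $R'$ be the other tail of $R$ starting at $v$. Then
$R'$ avoids $D_2$, and $|R'|\ge L/2$.

\begin{claim}
Every longest path $P$ that avoids $D_1$ contains $w$, and the component of $P-v$ containing $w$
meets $D_2$ and avoids $R'$.
\end{claim}

To see this, let $K$ be the component of $G-\{u,v\}$ containing $C$. The path $R$ meets $K$ only in
$R_1$ and $R_2$: if $u\ne v$, then $K=C$, and if $u=v$, then $R$ consists of $R_1$, $v$, and $R_2$.
Since $w$ is the only neighbor of $D_2$ in $K$, the set $K\setminus D_2$ is connected. The only
segment of $R$ in this set is $R_1$, which avoids $P$ and has the exits $u$ and $\infty$.
By~\eqref{eq:single}, $P$ meets $K\setminus D_2$ as well. So, by Lemma~\ref{lem:exchange}, $P$ has a
segment $X$ in $K\setminus D_2$ that has neither $u$ nor $\infty$ as an exit.

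The two exits of $X$ thus lie in $D_2\cup\{v\}$. At least one of them is in $D_2$, which forces
$w\in X$. Beyond $X$, in either direction, $P$ stays in $D_2$ until it reaches $v$ or ends. Hence
the component of $P-v$ containing $w$ consists of $X$ and one or more vertices of $D_2$. It lies in
$K\setminus D_1$, so it avoids $R'$. This proves the claim.

\medskip
As $D_1$ is not a Gallai set, there is a longest path $P$ that avoids $D_1$. If $v\notin P$, then
$P$ avoids $R'$ by the claim, while it meets $R$ by Lemma~\ref{lem:two}. Following $R$ from its
endpoint in $D_1$ until it first meets $P$, and then a longer tail of $P$, gives a path of length
greater than $|R'|+L/2\ge L$, which is impossible.

So $P$ splits at $v$ into two tails $T$ and $T'$, where $w\in T$. By the claim, $T$ meets $D_2$ and
$R'\cup T$ is a path. In particular, $|T|\le|R''|$. If $T'$ avoided $D_2$, then $T'\cup R''$ would
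be a path of length at least $|T'|+|T|=L$ avoiding both $D_1$ and $w$, contrary to the claim. Hence
$T'$ meets $D_2$. As $T'-v$ contains no neighbor of $D_2$, it lies in $D_2$, and so $R'\cup T'$ is a
path too.

The lengths of $R'\cup T$ and $R'\cup T'$ add up to $2|R'|+L\ge2L$, so both are longest paths. Both
meet $D_2$, but they have no common vertex in $D_2$. This contradicts Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a connected series-parallel graph. List its vertices as in Lemma~\ref{lem:order}, and put
$G_i=G-\{x_1,\dots,x_i\}$. The only component of $G_0=G$ is a Gallai set, so there is a largest
$i<n$ such that some component $C$ of $G_i$ is a Gallai set. The vertex $w=x_{i+1}$ lies in $C$,
since otherwise $C$ would be a component of $G_{i+1}$. The components of $G[C]-w$ are components of
$G_{i+1}$, so none of them is a Gallai set. By Lemma~\ref{lem:order}, each of them has at most two
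neighbors, and so does $C$. By Lemma~\ref{lem:step}, $w$ is a Gallai vertex.
\end{proof}

\section{Algorithmic remarks}\label{sec:algo}

A Gallai vertex of a connected series-parallel graph can be found in linear time by the dynamic
programming algorithm described in~\cite[Sec.~4]{EFH}. That algorithm uses Theorem~\ref{thm:main}
only to know that its search succeeds, so it combines with our proof without change. For arbitrary
graphs, Nikabadi, Rotenberg, and Wulf~\cite{NRW} showed that deciding whether a Gallai vertex exists
is $\Theta_2^p$-complete.

\section{Related results and open questions}\label{sec:open}

Our argument only adds and compares lengths of paths. It therefore applies word for word when the
edges have arbitrary positive lengths.

The theorem does not extend from treewidth two to treewidth three, because the counterexample on 12
vertices is a subgraph of a 3-tree~\cite[Sec.~5]{EFH}. In our proof, the obstacle shows in
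Lemma~\ref{lem:two}: with three neighbors there are four possible exits, and two pairs of exits may
be disjoint. Cerioli et al.~\cite{CFGGL} proved that a connected graph of treewidth at most $k$,
where $k\ge1$, has a Gallai set of size at most $k$. It would be interesting to know whether a
descent like ours can improve this bound for $k\ge3$. To our knowledge, it is also still open
whether every connected chordal graph has a Gallai vertex (see~\cite{LMW}).

\end{document}
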